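# Almost-global synchronization of a two-layer network of van der Pol lattices with attractive and repulsive intra-layer coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a multiplex network of two van der Pol lattices, one coupled repulsively and the other attractively. Earlier simulations found mutual synchronization for selected initial states and for some ratios of the intra-layer coupling strengths $\sigma_1,\sigma_2$. We prove that no ratio prevents it. In both a weak and a strong range of the inter-layer coupling $\gamma$, almost every initial state leads to a correlation coefficient of at least $1-K(\sigma_1+\sigma_2)^2/\gamma^2$ at every site. Neither $K$ nor the thresholds depend on the lattice size or the coupling range. For all the lattices and intra-layer strengths simulated earlier, $\gamma\ge7$ gives a correlation above $0.996$. We also show that "almost every" cannot be replaced by "every", and we determine which layer passes its stable periodic structures to the strongly multiplexed network.

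*Keywords:* synchronization, multiplex networks, repulsive coupling, van der Pol oscillator, almost-global attraction

## Extended abstract

Attractive links in an oscillator lattice favor smooth waves, and repulsive links favor alternating phases. When two such lattices are joined site by site, each pulls the network toward its own structure. The network has many coexisting regimes, so a simulation from one initial state says little about the others.

Two things can spoil synchronization at a site. Its two oscillators may lock in anti-phase. They may also almost stop oscillating, and then a small difference between them no longer implies a high correlation. We show that both events occur only for a set of initial states of measure zero. All estimates are made site by site, so they hold on arbitrarily large lattices.

## 1. Introduction

Shepelev, Muni and Vadivasova [1] joined a repulsive $50\times50$ van der Pol lattice carrying a labyrinth-like structure to an attractive one carrying a spiral wave. For $\gamma\le1$ they observed mutual synchronization, defined as a correlation of at least $0.95$ at every site, and a competition between the two structures. They concluded that synchronization requires particular ratios $\sigma_1/\sigma_2$. Repulsive inter-layer links were later studied numerically in [2].

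Analytical work on inter-layer synchronization mostly uses linearization and master stability functions [3–5]. Global results exist in other settings:

- An isolated pair of van der Pol oscillators synchronizes when the coupling exceeds the negative damping [6].
- Nearly harmonic oscillators can be treated by averaging [7, 8].
- Strongly coupled heterogeneous systems synchronize approximately under stability assumptions on an averaged system [9, 10].
- Scalable error bounds are available for linear units [11].

The heterogeneous results bound an absolute error, which does not control the correlation at a site of small amplitude.

The aim of this work is to prove the criterion of [1] itself, for almost all initial states and uniformly in the lattice. We exclude unstable regimes by a Lyapunov–Perron type argument. Angeli and Praly [12] developed the corresponding idea for disturbed systems with isolated equilibria. Here it must handle the feedback from arbitrarily many oscillating units. The other new ingredients are a global sign property of the phase interaction function and explicit estimates for a forced oscillator, both valid at the nonlinearity used in [1].

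## 2. The model

### 2.1 Network equations

Let $A_1,A_2$ be stochastic matrices with zero diagonal on a finite set of sites, and let $L_l=I-A_l$. In [1], $A_1=A_2=A$ averages over the other sites of a square window of range $P$, truncated at the boundary. The network is

$$\ddot x^l-\varepsilon\big(1-(x^l)^2\big)\dot x^l+\omega^2x^l=-J_l\sigma_lL_l\dot x^l+\gamma(\dot x^{3-l}-\dot x^l),\tag{1}$$

with $J_1=-1$, $J_2=1$, $\sigma_l\ge0$, $\gamma>0$ and componentwise products. This is the model described in [1], where $\varepsilon=\omega=2$. (The local terms are misprinted in Eq. (2) there.)

We measure time in units of $1/\omega$ and put
$$\mu=\varepsilon/\omega,\qquad \kappa=2\gamma/\omega,\qquad k=\kappa-\mu,\qquad F(x)=\mu(x-x^3/3).$$
In Liénard variables,
$$\dot x^l=F(x^l)-z^l-J_l\tfrac{\sigma_l}{\omega}L_lx^l+\tfrac\kappa2(x^{3-l}-x^l),\qquad \dot z^l=x^l.\tag{2}$$
The half-sums $s,p$ and half-differences $d,q$ of $x^l,z^l$ satisfy
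$$\begin{aligned}\dot s&=F(s)-p-\mu d^2s+Bs+Cd,&\dot p&=s,\\ \dot d&=-(k+\mu s^2+\mu d^2/3)d-q+Bd+Cs,&\dot q&=d,\end{aligned}\tag{3}$$
where $B=(\sigma_1L_1-\sigma_2L_2)/(2\omega)$ and $C=(\sigma_1L_1+\sigma_2L_2)/(2\omega)$.

Let $b,c$ be the largest absolute row sums of $B,C$. Then $b\le c=(\sigma_1+\sigma_2)/\omega$. If $A_1=A_2$, then $b=|\sigma_1-\sigma_2|/\omega$.

Every solution is bounded for $t\ge0$. Indeed, the proper function $V=\sum\big(\frac12x^2+\frac12z^2+x\tanh z\big)$, summed over all oscillators, satisfies $\dot V\le\text{const}-\frac\mu6\sum x^4-\sum|z|$.

### 2.2 Dynamics of single elements

Each oscillator in (2), and each half-sum in (3), has the form
$$\dot s=F(s)-p+h(t),\qquad\dot p=s.\tag{4}$$
We consider bounded solutions with bounded continuous inputs.

**Lemma 1.** (i) Let $S=\limsup|s|$ and $H=\limsup|h|$ in (4). Then
$$\limsup|p|\le S+H+2\mu/3,\qquad \mu(S^3/3-S-2/3)\le S+2H.$$

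(ii) Let $\dot d=-\alpha(t)d-q+g(t)$, $\dot q=d$, with $\alpha\ge k>0$ bounded and continuous. Then $\limsup|d|\le(5/k)\limsup|g|$. For zero initial data, $|d(t)|\le(5/k)\max_{[0,t]}|g|$. If $k\ge2$, the constant $5$ can be replaced by $2$.

*Proof.* (i) Take $p_0>H+2\mu/3$ and consider late times. While $p>p_0$, the quantity $s_+^2+(p-p_0)^2$ does not increase. The solution cannot remain in $p>p_0$: there $\dot s$ is uniformly negative for $s\ge-2$, which would force $p\to-\infty$. With the symmetry $(s,p)\to(-s,-p)$ this gives the first bound. If the second failed, $|s|$ would decrease at a uniform rate whenever it is near $S$, which is impossible.

(ii) For zero data, $d(t)=\int_0^tw'(\tau)g(t-\tau)\,d\tau$, where
$$w''+\alpha(t-\tau)w'+w=0,\qquad w(0)=0,\quad w'(0)=1.$$
Extend $\alpha$ by a constant to negative arguments. Unforced solutions tend to zero, by the energy identity and Barbalat's lemma. So it suffices to bound $\int_0^\infty|w'|=2\sum m_j$, where $m_j$ are the successive peaks of $|w|$.

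Both $w^2+w'^2$ and $w'+kw$ decrease before the first peak, so $m_1\le\min(1,1/k)$. Between peaks $w$ changes sign and $w^2+w'^2\ge m_{j+1}^2$. Hence $m_j^2-m_{j+1}^2\ge2k\int|w'|\,|dw|\ge\pi km_{j+1}^2$, and
$$2\sum m_j\le\frac{2m_1}{1-(1+\pi k)^{-1/2}}\le m_1\Big(3+\frac4{\pi k}\Big)\le\frac5k .$$
If $k\ge2$, then $(w+w')'\ge-(w+w')$ while $w'\le0$. Thus $w$ stays positive and has only one peak. ∎

For $h=0$, system (4) has a source at the origin and a hyperbolic cycle $x_0(t)$, of period $T=2\pi/\Omega$, which attracts all other points. A weakly forced element is either *quenched* (near the origin) or *active*, in the following sense.

**Lemma 2.** (i) Fix a bounded region and neighborhoods of the origin and of the cycle. If $\sup|h|$ is small enough, each solution that stays in the region eventually stays in one of these neighborhoods.

(ii) Let $\mu=1$ and $|h|\le0.05+0.025|s|$. Then eventually either $s^2-sp+p^2\le0.11^2$, or
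$$\int_{t_1}^{t_2}(1-s^2)_+\,dt\le0.315\,(t_2-t_1)+\log2\quad\text{for all }t_1<t_2.\tag{5}$$

*Proof.* (i) The unforced flow carries the region, minus the neighborhood of the origin, into a small strictly trapping neighborhood of the cycle in bounded time. This property and the trapping both survive a small input.

(ii) *Growth.* Write $\dot s=as-p+f$ with $|a-1+s^2/3|\le0.025$ and $|f|\le0.05$. For $\rho_\beta^2=s^2-\beta sp+p^2$ we have
$$2\rho_\beta\dot\rho_\beta=\beta\rho_\beta^2+(2s-\beta p)\big[(a-\beta)s+f\big].\tag{6}$$
With $j=(1-\beta^2/4)^{-1/2}$,
$$|2s-\beta p|\le2\rho_\beta,\qquad |s|\le j\rho_\beta,\qquad s(2s-\beta p)\ge(1-j)\rho_\beta^2.$$
Thus $\dot\rho_1\ge0.471\rho_1-0.514\rho_1^3-0.05>0$ on $[0.11,0.8]$. If the first alternative fails, eventually $\rho_1\ge0.8$, and so $\rho_{0.2}\ge0.6$. For $0.6\le\rho_{0.2}\le1.51$ we have $0.2\le a\le1.025$ and $\dot\rho_{0.2}\ge0.097\rho_{0.2}-0.05>0$. Therefore eventually
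$$s^2-0.2sp+p^2\ge2.28.\tag{7}$$

In the strip $|s|\le1$ this gives $|p|>1$, while $|F(s)+h|<0.75$. The orbit therefore crosses the strip monotonically. It does so infinitely often because $p$ is bounded. Call the interval between consecutive zeros of $s$ a half-turn. By symmetry, consider one with $s>0$.

*Speed in the strip.* When $p=0.28$, (7) gives $s>1.5$. For $1\le s\le1.5$ we have $F(s)+h\ge0.28$, so $s^2+(p-0.28)^2$ does not decrease. Hence the orbit re-enters the strip with $p\ge0.28+\sqrt{1.25}$, and so with $v:=p+s^3/3\ge1.73$.

Now $\dot s=s-v+h$, and $\dot v\ge s\,[1-(v+0.05)s+0.975s^2]\ge0$ whenever $v\le1.9$. So $v\ge1.73$ until $s=0$, and the inward speed is at least $1.68-1.025s$.

It follows that all later half-turns start with $|p|\ge1.73$. On the way out, $w=0.64s-p$ satisfies $\dot s\ge w-0.05$, and $\dot w\ge0.64(w-0.05)-1>0$ for $w\ge1.73$. So the outward speed is at least $1.68$. Over a half-turn,
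$$\int(1-s^2)_+dt\le\int_0^1\frac{1-s^2}{1.68}\,ds+\int_0^1\frac{1-s^2}{1.68-1.025s}\,ds<0.40+0.54 .$$

*Duration.* On a half-turn of length $\tau$, with $L^2$ norms, integration by parts gives $\|\dot s\|^2=\|s\|^2+\int h\dot s$. Wirtinger's inequality gives $\|s\|\le\tau\|\dot s\|/\pi$. Also $3\le\int|\dot s|\le\sqrt\tau\,\|\dot s\|$. Consequently
$$1\le\tau^2/\pi^2+0.025\,\tau/\pi+0.05\,\tau/3,$$
which forces $\tau>3$.

On each half-turn, $(1-s^2)_+-0.315$ therefore has negative integral and sign pattern $+,-,+$. It is at most $0.685(1-s^2)_+$. Its integral is thus at most $0.685\cdot0.40$ over an initial segment and at most $0.685\cdot0.54$ over a final segment. Over any time interval it is at most $0.685\cdot0.94<\log2$. ∎

Near the cycle there are smooth coordinates $(\theta,r)$ in which the unforced flow is $\dot\theta=1$, $\dot r=-\lambda r$, with $\lambda>0$ [13]. Let $Z=\partial\theta/\partial s$ on the cycle, and let a bar denote the time average. The phase difference of a weakly coupled pair is governed by [14]
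$$G(\psi)=\tfrac12\,\overline{Z(t)\,[x_0(t+\psi)-x_0(t-\psi)]}.$$

**Lemma 3.** For $0<\mu\le1$ there is $g_0>0$ such that $G(\psi)\ge g_0\sin\Omega\psi$ on $[0,T/2]$. Moreover, $G$ is odd and $G'(0)=-G'(T/2)\ge g_0$.

*Proof.* Write $x=x_0$, $a=\mu(1-x^2)$, $\langle f,g\rangle=\overline{fg}$ and $\|f\|^2=\overline{f^2}$. By symmetry, $x$ and $Z$ contain only odd harmonics. Let $f_{(n)}$ be the $n$th harmonic of $f$, and let $f_>=f-f_{(1)}$.

The operator $\mathcal D=\partial_t+\partial_t^{-1}$ is skew on such functions. The equation, its adjoint and the normalization of $Z$ read
$$\mathcal Dx=F(x),\qquad\mathcal D\dot x=a\dot x,\qquad\mathcal DZ=-aZ,\qquad Z\dot x+x\,\partial_t^{-1}Z=1.\tag{8}$$
Put $u=\Omega^2$, $u_n=n^2u$, $w_n=\|x_{(n)}\|^2$ and $\beta_n=\langle Z_{(n)},\dot x_{(n)}\rangle$. Then
$$G(\psi)=\sum_{n\text{ odd}}\beta_n\frac{\sin n\Omega\psi}{n\Omega},\qquad\sum_{n\text{ odd}}(1+1/u_n)\beta_n=1 .$$
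It suffices to prove $|\beta_1|>\sum_{n\ge3}|\beta_n|$. The second identity then gives $\beta_1>0$, and $|\sin n\alpha|\le n|\sin\alpha|$ gives the claim.

*The frequency.* Multiplying $\ddot x-a\dot x+x=0$ by $\dot x,x,x^3,x^5$ and averaging gives
$$\overline{x^2\dot x^2}=\overline{\dot x^2}=\overline{x^2},\qquad\overline{x^4}=3\overline{x^2},\qquad\overline{x^6}=5\overline{x^4\dot x^2}.$$
In particular, $W:=\sum_{n\ge3}(u_n-1)w_n=(1-u)w_1$ and $u\le1$. By (8),
$$\|\mathcal D\dot x\|^2=\mu^2\big(\overline{x^6}/5-\overline{x^2}\big),\qquad\|\mathcal Dx\|^2=\mu^2\big(\overline{x^6}/9-\overline{x^2}\big).$$
The operator $\mathcal D$ multiplies the squared norm of the $n$th harmonic by $(u_n-1)^2/u_n$. Eliminating $\overline{x^6}$, we obtain
$$\sum(u_n-1)\phi(u_n)w_n=0.8\mu^2\sum w_n,\qquad\phi(u)=u-2.8+1.8/u .$$

Suppose $u\ge0.82$, so that $u_n\ge7.38$ for $n\ge3$. The left side is at least $(\phi(9u)-\phi(u))W\ge4.6W$. The right side is at most $0.8\mu^2(w_1+W/6.38)$. Hence $1-u<0.18\mu^2$. Since $u$ is continuous in $\mu$ and tends to $1$ as $\mu\to0$, this inequality holds for all $\mu\le1$.

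*Higher harmonics.* Put $y=x^3/3=x-\mathcal Dx/\mu$. Then
$$\|\dot x_>\|^2\le\tfrac{7.38}{6.38}W\le0.504^2\|\dot x_{(1)}\|^2,$$
$$\|y_>\|^2\le\mu^{-2}\sum_{n\ge3}(u_n-1+1/u_n)w_n\le0.429^2w_1\le0.429^2\|y_{(1)}\|^2.$$
Cao and Liu [15] proved that $\max|x_0|<2.0976$ for every $\mu>0$. Thus $-3.4\mu\le a\le\mu$, and so $a^2\le3.4\mu^2-2.4\mu a$. Since $\overline{aZ^2}=-\langle\mathcal DZ,Z\rangle=0$,
$$5.51\|Z_>\|^2\le\|\mathcal DZ\|^2=\overline{a^2Z^2}\le3.4\|Z\|^2 .$$
Therefore $\|Z_>\|\le1.27\|Z_{(1)}\|$, and $\sum_{n\ge3}|\beta_n|\le0.65\|Z_{(1)}\|\|\dot x_{(1)}\|$.

*The first harmonic.* The identity $\langle Z,\mathcal Dx\rangle=\langle aZ,x\rangle$ reduces to $\langle Z,y\rangle=0$. Hence
$$|\langle Z_{(1)},y_{(1)}\rangle|=|\langle Z_>,y_>\rangle|\le0.545\|Z_{(1)}\|\|y_{(1)}\|.$$
In the plane of first harmonics, $Z_{(1)}$ is therefore within $0.58$ rad of the line $y_{(1)}^\perp$. Since $y_{(1)}=x_{(1)}+\frac{1-u}{\mu u}\dot x_{(1)}$, that line is within $(1-u)/(\mu\sqrt u)<0.2$ rad of the line through $\dot x_{(1)}$. The total angle is below $\pi/4$, so $|\beta_1|\ge0.7\|Z_{(1)}\|\|\dot x_{(1)}\|$. ∎

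### 2.3 Synchronization measure

As in [1], $R_i$ is the correlation coefficient of $x^1_i$ and $x_i^2$. Time averages need not converge. We take them along any sequence of intervals $[0,t_n]$, $t_n\to\infty$, on which all second moments converge, and our bounds hold for every such sequence.

The signals have zero mean because their primitives are bounded. With $\|f\|^2=\overline{f^2}$,
$$R_i=\frac{\|s_i\|^2-\|d_i\|^2}{\big[(\|s_i\|^2-\|d_i\|^2)^2+4\|s_i\|^2\|d_i^\perp\|^2\big]^{1/2}},\tag{9}$$
where $\perp$ denotes the component orthogonal to $s_i$. The denominator is at most $\|s_i\|^2+\|d_i\|^2$. So, if $\|d_i\|<\|s_i\|$,
$$1-R_i\le2\|d_i\|^2/\|s_i\|^2.\tag{10}$$

## 3. Mutual synchronization for arbitrary ratios of the intra-layer strengths

**Theorem 1.** In each of the cases below, for Lebesgue-almost every initial state of (1) and at every site $i$,
$$1-R_i\le K\Big(\frac{\sigma_1+\sigma_2}{\gamma}\Big)^2\le0.05 .$$

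**(a)** *Weak multiplexing.* $\mu\le1$, $\kappa\le\eta$ and $c\le\eta\kappa$. The constants $\eta,K>0$ depend only on $\mu$.

**(b)** *Multiplexing above $\gamma=\varepsilon/2$.* $\mu>0$ is arbitrary, $k\ge k_0>0$ and $b+c^2/k\le\eta$. The constants $\eta,K>0$ depend only on $\mu$ and $k_0$.

**(c)** *The parameters of [1].* $\varepsilon=\omega=2$, $A_1=A_2$, $|\sigma_1-\sigma_2|\le0.05$, $\sigma_1+\sigma_2\le0.25$ and $\gamma\ge7$. Here $K=3.1$, so $R_i>0.996$.

Each case admits every ratio $\sigma_1/\sigma_2$. In (a) the threshold for $\gamma$ is linear in $\sigma_1+\sigma_2$. Case (b) includes equal strengths of any size when $A_1=A_2$. Case (c) contains all pairs $(\sigma_1,\sigma_2)$ scanned in [1].

In the proofs, $K$ denotes varying constants with the stated dependence. The bound $0.05$ in (a) and (b) follows by decreasing $\eta$.

We use one principle three times. Let $E$ be a closed forward-invariant set of states. Suppose that two points of $E$ which differ only in a fixed nonempty group of smooth coordinates must coincide. Then $E$ is null by Fubini's theorem. The set of states whose solutions enter $E$ is also null, being a countable union of preimages of $E$ under local diffeomorphisms.

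### 3.1 Estimates for all solutions

Let $k>b$. Multiply the equations for $d_i$ and $s_i$ in (3) by $d_i$ and $s_i$, average, and use $\overline{s^4}\ge\|s\|^4$. At the sites with the largest norms this gives
$$\max_i\|d_i\|\le\frac{c}{k-b}\max_i\|s_i\|,\qquad\max_i\|s_i\|^2\le3+\frac3\mu\Big(b+\frac{c^2}{k-b}\Big).\tag{11}$$
For $\gamma<\varepsilon/2$ no such estimate holds, because (3) then has a spatially uniform periodic solution with $s=0$ and $R_i=-1$.

Let $S$ and $D$ be the maxima over sites of $\limsup|s_i|$ and $\limsup|d_i|$. Lemma 1 gives
$$kD\le5(bD+cS),\qquad\mu(S^3/3-S-2/3)\le S+2(\mu D^2S+bS+cD),\tag{12}$$
with $2$ in place of $5$ if $k\ge2$. In case (b), for small $\eta$, it follows that $S\le K$ and $D\le Kc/k$. In case (a), Lemma 1(i) applied to (2) gives $\limsup|x_i^l|\le K$.

### 3.2 Synchronization in the general network

By a *unit* we mean an oscillator $(x_i^l,z_i^l)$ in case (a), and a half-sum $(s_i,p_i)$ in case (b). Eventually every unit obeys (4) with $|h|\le K\eta$, and in case (b) also $|d_i|\le K\sqrt\eta$. By Lemma 2(i), each unit eventually stays in a fixed small closed neighborhood of the origin or of the cycle.

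**Lemma 4.** In cases (a) and (b), almost every solution has no quenched unit.

*Proof.* Take two solutions that satisfy the above bounds for all $t\ge0$ and have the same nonempty set of quenched units. Assume that their initial states differ only in those units. Write $\Delta$ for differences.

The origin is a source. So there are $\nu>0$ and a Euclidean norm $|\cdot|_0$ such that quenched units satisfy
$$\tfrac d{dt}|\Delta|_0\ge2\nu|\Delta|_0-K|\Delta h|.$$
Let $M(t)$ be the largest of these norms and of $|\Delta\theta|,|\Delta r|$ over active units, with phases lifted to $\mathbb R$. It grows at most linearly, so $X=\sup_te^{-\nu t}M(t)$ is finite.

We claim that $|\Delta h|\le K\eta Xe^{\nu t}$. In case (a) this is immediate. In case (b), $\Delta d_i$ solves an equation as in Lemma 1(ii), with zero data and input bounded by $b\max_j|\Delta d_j|+K(\sqrt\eta+c)M$. Hence $|\Delta d_i|\le K(\sqrt\eta+c)k^{-1}Xe^{\nu t}$. Since $h=-\mu d^2s+Bs+Cd$,
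$$|\Delta h|\le K\big(\eta+(\sqrt\eta+c)^2/k\big)Xe^{\nu t}\le K\eta Xe^{\nu t}.$$

For active units, $|\Delta\theta|$ and $|\Delta r|$ start at zero and have derivatives at most $K\eta Xe^{\nu t}$. For quenched units, $|\Delta|_0$ is bounded, so we can integrate its inequality backward from infinity. Both integrations give $M\le K\eta Xe^{\nu t}$. For small $\eta$ this forces $X=0$, and the null-set principle applies. ∎

*Proof of Theorem 1(b).* An active unit stays near the cycle with $\dot\theta$ near $1$, so $\|s_i\|\ge1/K$. Also $\|d_i\|\le D\le Kc/\kappa$. Now use (10). ∎

*Proof of Theorem 1(a).* By Lemma 4 we may assume that all oscillators are active. Then eventually $|r_i^l|\le K\kappa$. At each site,
$$\dot\theta^l=1+\kappa f(\theta^l,\theta^{3-l})+\kappa\,O(r)+O(c),\qquad f(\theta,\theta')=\tfrac12Z(\theta)[x_0(\theta')-x_0(\theta)].$$
Let $\bar f(\theta-\theta')$ be the average of $f$ along the diagonal flow. Choose a smooth periodic $w$ with $(\partial_\theta+\partial_{\theta'})w=\bar f-f$. In the variables $\vartheta^l=\theta^l+\kappa w(\theta^l,\theta^{3-l})$ and $\psi=\vartheta^1-\vartheta^2$,
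$$\dot\psi=-\kappa G(\psi)+E_1,\qquad\dot\vartheta^1=1+\kappa\bar f(\psi)+E_2,\qquad\dot r^l=-\lambda r^l+E_3^l.\tag{13}$$

Each of $E_1,E_2$ is a sum of three smooth terms: $\kappa$ times an on-site function vanishing at $r=0$, an on-site term of order $\kappa^2$, and a coupling term of order $c$. So $|E_1|\le K\eta\kappa$. If $M$ is the largest coordinate difference between two states, then
$$|\Delta E_{1,2}|\le K\kappa(|\Delta r|+\eta M),\qquad|\Delta E_3^l|\le K\kappa M.$$
By Lemma 3, each $\psi_i$ eventually stays within $K\eta$ of $0$ or of $T/2$, modulo $T$.

Take two such solutions with the same nonempty set of anti-phase sites, whose initial states differ only in $\psi$ at those sites. Put $\nu=\kappa G'(0)/4$ and $X=\sup e^{-\nu t}M$. The last equation in (13) gives $|\Delta r|\le K\kappa Xe^{\nu t}$, and hence $|\Delta E_{1,2}|\le K\eta\kappa Xe^{\nu t}$.

At in-phase sites $\frac d{dt}|\Delta\psi|\le|\Delta E_1|$. At anti-phase sites $\frac d{dt}|\Delta\psi|\ge2\nu|\Delta\psi|-|\Delta E_1|$. Integrating forward and backward respectively gives $|\Delta\psi|\le K\eta Xe^{\nu t}$. The same bound follows for $\Delta\vartheta^1$. Thus $X=0$, and anti-phase sites occur only on a null set.

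It remains to bound the error at in-phase sites. By the symmetry between the layers, the on-site parts of $E_1$ and $E_3^1-E_3^2$ vanish when $\psi=0$ and $r^1=r^2$. So the upper limits $\Psi$ of $|\psi|$ and $\varrho$ of $|r^1-r^2|$ satisfy
$$\varrho\le K\kappa(\Psi+\varrho)+Kc,\qquad\kappa\Psi\le K\kappa(\varrho+\kappa\Psi)+Kc.$$
Hence $\limsup|d_i|\le K(\Psi+\varrho)\le Kc/\kappa$. Since $\|s_i\|\ge1/K$, (10) completes the proof. ∎

### 3.3 An explicit threshold

*Proof of Theorem 1(c).* Here $\mu=1$, $k\ge6$, $b\le0.025$ and $c\le0.125$. By (12), $D\le0.0421S$ and $0.3297S^3\le2.0606S+2/3$. Hence $S<2.65$ and $D^2<0.0125$.

The diagonal and off-diagonal parts of $B$ each have absolute row sums at most $0.0125$. So eventually $|h_i|\le0.05+0.025|s_i|$, and Lemma 2(ii) applies.

Take two solutions with $d_i^2\le0.0125$ that satisfy, for all $t\ge0$, the first alternative of Lemma 2(ii) on the same nonempty set of sites and (5) on the others. Let their initial states differ only in $(s_i,p_i)$ at quenched sites. At each site, the difference $(\xi,\varpi,\zeta,\chi)$ of $(s,p,d,q)$ obeys
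$$\begin{aligned}\dot\xi&=(1-m)\xi-n\zeta-\varpi+f,&\dot\varpi&=\xi,&f&=B\xi+C\zeta,\\ \dot\zeta&=-(k+m)\zeta-n\xi-\chi+g,&\dot\chi&=\zeta,&g&=B\zeta+C\xi.\end{aligned}$$
Here $m=m_s+m_d$, and $m_s,m_d,n$ are the averages of $s^2,d^2,2sd$ over the segment joining the two states. Thus $|n|\le2\sqrt{m_sm_d}$ and $m_d\le0.0125$.

Let $\tau$ be any time such that $|\xi_i|\le0.3$ on $[0,\tau]$ at all active sites. Define
$$\|f\|_*^2=\int_0^\tau e^{0.82(\tau-t)}f^2dt,\qquad X=\max_i\|\xi_i\|_*,\qquad Y=\max_i\|\zeta_i\|_*.$$

*All sites.* Since $m\zeta^2+n\xi\zeta\ge-m_d\xi^2$, the energy identity for $(\zeta,\chi)$ gives
$$6Y^2\le0.0125X^2+Y(0.025Y+0.125X).$$
Hence $Y\le0.06X$, $\|f_i\|_*\le0.0325X$ and $\|g_i\|_*\le0.127X$.

*Active sites.* Let $U^2=\xi^2+\varpi^2+\zeta^2+\chi^2$. We have
$$2|n\xi\zeta|\le(m_d+0.005m_s)\xi^2+(m_s+200m_d)\zeta^2$$
and $\zeta g-3.5\zeta^2\le g^2/14$. Therefore
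$$U\dot U\le(1-0.995m_s)\xi^2+U|f|+g^2/14 .$$
Let $s,\tilde s$ belong to the two solutions, and put $\varphi=\frac12[(1-s^2)_++(1-\tilde s^2)_+]$. Since $m_s=(s^2+\tilde s^2)/2-\xi^2/6$, we get $1-0.995m_s\le\varphi+0.02$.

By (5), the function $\Phi(t)=\max_{0\le t'\le t}\int_{t'}^t(\varphi-0.315)$ lies in $[0,\log2]$. Also $\dot\Phi\ge\varphi-0.315$ almost everywhere. So $\hat U=e^{-\Phi}U$ satisfies $|\xi|\le2\hat U$ and
$$\tfrac12\tfrac{d}{dt}\hat U^2\le0.335\hat U^2+\hat U|f|+g^2/14.$$
Integrating with the weight, from $\hat U(0)=0$, gives
$$\tfrac12\hat U(\tau)^2+0.075\|\hat U\|_*^2\le0.0325X\|\hat U\|_*+0.00116X^2.\tag{14}$$
If $X$ is attained at an active site, then $X\le2\|\hat U\|_*$ there, and (14) forces $X=0$.

*Quenched sites.* Here $|n|\le m\le0.029$ and $\rho:=(\xi^2-\xi\varpi+\varpi^2)^{1/2}\le0.22$. As in (6), $\rho\dot\rho\ge\rho^2/2-\rho|f-m\xi-n\zeta|$. Integrating with the weight gives
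$$0.09\|\rho\|_*^2\le\tfrac12(0.22)^2+0.0633X\|\rho\|_*.$$
If $X$ is attained at a quenched site, then $X\le1.155\|\rho\|_*$ there, and it follows that $X\le1.4$.

*Conclusion.* In both cases $X\le1.4$. Maximizing over $\|\hat U\|_*$ in (14) gives $\hat U(\tau)<0.14$. So $|\xi_i(\tau)|<0.28$ at active sites, and by continuity $\tau$ can be taken arbitrarily large. Then
$$\int_0^\tau e^{-0.82t}\xi_i^2\,dt\le1.96\,e^{-0.82\tau}\to0.$$
Hence $\xi\equiv0$, and the two solutions coincide.

By the null-set principle, almost every solution eventually satisfies (5) at every site. This gives $\|s_i\|^2\ge0.685$. By (11), $\|d_i\|^2\le3.083\,c^2/(k-b)^2$. Now (10) yields
$$1-R_i\le\frac{2.251(\sigma_1+\sigma_2)^2}{(\gamma-1.025)^2}\le3.1\Big(\frac{\sigma_1+\sigma_2}\gamma\Big)^2<0.004 .\qquad∎$$

### 3.4 Competition between the structures

Let $A_1=A_2=A$ and $L=I-A$. We call $\dot s=F(s)-p+Bs$, $\dot p=s$ the *effective lattice*. It is an isolated layer of strength $|\sigma_2-\sigma_1|/2$. It is attractive if $\sigma_2>\sigma_1$ and repulsive if $\sigma_2<\sigma_1$.

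**Theorem 2.** Fix any $\varepsilon,\omega,\sigma_1,\sigma_2$, and let $\gamma$ be large.

(i) Every solution eventually satisfies, uniformly in the lattice,
$$d=Cs/\kappa+O(\gamma^{-2}),\qquad\dot s=F(s)-p+(B+C^2/\kappa)s+O(\gamma^{-2}).\tag{15}$$
In cases (b) and (c) of Theorem 1, almost every solution satisfies
$$1-R_i=\frac{(\sigma_1+\sigma_2)^2}{8\gamma^2}\,\frac{\|(As)_i^\perp\|^2}{\|s_i\|^2}+O(\gamma^{-3}).\tag{16}$$

(ii) Every hyperbolic periodic orbit of the effective lattice appears in both layers, up to $O(1/\gamma)$, as a periodic orbit of (1) with the same number of unstable multipliers. The required $\gamma$ may depend on the orbit.

(iii) On the lattices of [1], with $\varepsilon=\omega=2$ and $\sigma_1=\sigma_2=0.1$, there is a periodic solution with $R_i<-0.98$ at some site, for every sufficiently large $\gamma$.

*Proof.* (i) By (12), $S=O(1)$ and $D=O(1/\kappa)$. The variables $\hat d=d-Cs/\kappa$ and $\hat q=q-Cp/\kappa$ obey the system of Lemma 1(ii), with $\alpha=\kappa$ and input
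$$\mu(1-s^2-d^2/3)d+Bd-C(\dot s+p)/\kappa=O(1/\kappa).$$
This gives (15). Substitution in (9) gives (16).

(ii) By Fenichel's theorem [16], on any compact set (3) has a smooth attracting slow manifold $d=(Cs-q)/\kappa+O(\kappa^{-2})$. On it, $(s,p)$ obeys the effective lattice equation up to $O(1/\kappa)$, and $\dot{\hat q}=-\hat q/\kappa+O(\kappa^{-2})$.

Let $\Pi(v)$ and $T(v)$ be the return map and return time near the given orbit. The return map on the slow manifold is
$$(v,\hat q)\mapsto\big(\Pi(v)+O(\kappa^{-1}),\ (1-T(v)/\kappa)\hat q+O(\kappa^{-2})\big),$$
with remainders in $C^1$. Multiply the second fixed-point equation by $\kappa$. The implicit function theorem then gives a fixed point within $O(1/\kappa)$ of the given orbit, with $\hat q=O(1/\kappa)$.

One group of multipliers tends to those of $\Pi$. A second group has the form $1-T(v)/\kappa+O(\kappa^{-2})$ and is stable. The multipliers transverse to the slow manifold are also stable.

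(iii) Here $B=0$. Put one site $j$ on the cycle and all others at the origin. This orbit is hyperbolic, so (ii) continues it, with $s_l=O(1/\kappa)$ for $l\ne j$. Let $i$ be a neighbor of $j$. Use (15), multiplying its second equation by $s_i$ and averaging:
$$\kappa\|d_i\|=|C_{ij}|\|s_j\|+O(1/\kappa),\qquad\kappa\|s_i\|\le|(C^2)_{ij}|\|s_j\|+O(1/\kappa).$$
The degrees in the lattice differ by a factor of at most $4$. So $0\le(A^2)_{ij}\le4A_{ij}$ and $|(L^2)_{ij}|\le2A_{ij}$. Since $C=0.05L$, we get $\|s_i\|/\|d_i\|\le0.1+o(1)$. By (9), $R_i\le-99/101+o(1)$. ∎

At strong multiplexing, the difference $\sigma_2-\sigma_1$ therefore selects the structures. A hyperbolic stable spiral of an attractive layer of strength $\sigma$ reappears in both layers when $\sigma_2-\sigma_1=2\sigma$. A hyperbolic stable labyrinth of a repulsive layer reappears when $\sigma_1-\sigma_2=2\sigma$.

By (16), correlation is lost where the neighborhood mean is not proportional to the site's own signal. This agrees with the dips near spiral centers reported in [1].

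### 3.5 Influence of the coupling range

The range $P$ does not enter Theorem 1. It does affect the stability of the uniform oscillation.

**Proposition.** Let $\mu\le1$, and let $\Lambda$ be the largest eigenvalue of $L$ for a lattice of [1]. Suppose $\kappa+c$ is below a constant depending only on $\mu$. Then the uniform oscillation is orbitally stable if $\gamma(\sigma_2-\sigma_1)>\sigma_1\sigma_2\Lambda$, and unstable if the strict inequality is reversed.

*Proof.* The matrix $L$ is similar to a symmetric nonnegative matrix with a simple zero eigenvalue. For each eigenvalue $\ell$ of $L$, the linearization splits into systems $\dot\xi=(F'(x_0)-\varkappa)\xi-\varpi$, $\dot\varpi=\xi$, where $\omega\varkappa$ is an eigenvalue of
$$\begin{pmatrix}\gamma-\sigma_1\ell&-\gamma\\-\gamma&\gamma+\sigma_2\ell\end{pmatrix}.$$
For small $\varkappa$, one Floquet exponent is near $-\lambda$. The other is $-\varkappa\overline{Z\dot x_0}+O(\varkappa^2)$, and $\overline{Z\dot x_0}=G'(0)>0$ by Lemma 3.

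For $\ell=0$ the eigenvalues are $0$, which gives the time shift, and $2\gamma$. For $\ell>0$ the lower diagonal entry is positive and the determinant is $\ell[\gamma(\sigma_2-\sigma_1)-\sigma_1\sigma_2\ell]$. The claim follows. ∎

If boundaries are neglected, the most unstable modes are horizontal or vertical stripes, with $\Lambda=3/2$ for $P=1$ and $\Lambda=125/96$ for $P=2$. At $(\sigma_1,\sigma_2)=(0.1,0.13)$ the stability boundary compares with the examples of [1] as follows.

| Range | Labyrinth in [1] | Stability boundary | Spiral in [1] |
|---|---|---|---|
| $P=1$ | $\gamma=0.5$ | $\gamma=0.65$ | $\gamma=0.7$ |
| $P=2$ | $\gamma=0.4$ | $\gamma\approx0.56$ | $\gamma=0.6$ |

This comparison is a consistency check only. We have not proved that the spiral loses stability together with the uniform state, or that these couplings are small enough for the proposition.

## 4. Conclusion

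We have proved that attractive and repulsive van der Pol layers synchronize at every site, from almost every initial state and for every ratio of the intra-layer strengths, in the coupling ranges of Theorem 1. The thresholds are independent of the lattice size and the coupling range. The restriction on the ratio reported in [1] therefore disappears when $\gamma$ is increased beyond the scanned interval. Exceptional anti-correlated solutions persist for arbitrarily large $\gamma$, so the statement cannot be extended to all initial states. At strong multiplexing the network inherits the hyperbolic periodic structures of a single lattice with coupling $(\sigma_2-\sigma_1)/2$.

The results have three limits. The constants $\eta$ are not explicit, and the values of $\gamma$ between the weak range and $\varepsilon/2$ are not covered. The explicit threshold $\gamma=7$ is sufficient but lies well above the thresholds observed in [1]. The existence of spirals and labyrinths in the isolated layers remains a numerical observation.
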